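# An elementary proof of the Tabuada–Van den Bergh classification of motives of central simple algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tabuada and Van den Bergh classified the direct sums of noncommutative motives of central simple algebras, and their direct summands, in terms of the Brauer group. Their proof rests on Arnold's local–global theorems for modules over orders. We prove the whole theorem by a dimension count, reduction modulo $p$, and division with remainder. The same dimension count gives a direct proof of their description of the category of motives of all separable algebras.

## 1. Introduction

Let $k$ be any field. Let $\mathrm{NChow}(k)$ be the category of noncommutative Chow motives with integer coefficients, and let $U(A)$ be the motive of a separable $k$-algebra $A$. Let $\mathrm{CSA}(k)^\oplus$ be the full subcategory of finite direct sums of motives of central simple $k$-algebras.

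We write the Brauer group $\mathrm{Br}(k)$ additively, and $a_p$ for the $p$-primary component of $a\in\mathrm{Br}(k)$. Thus $[A]_p$ is the class denoted $[A^p]$ in [TV].

**Theorem A** (Tabuada–Van den Bergh [TV, Theorem 2.19]). *Let $A_1,\dots,A_n$ and $B_1,\dots,B_m$ be central simple $k$-algebras.*

*(i) The category $\mathrm{CSA}(k)^\oplus$ is idempotent complete.*

*(ii) Its indecomposable objects are, up to isomorphism, exactly the $U(B)$ with $B$ central simple.*

*(iii) The indecomposable direct summands of $\bigoplus_iU(A_i)$ are exactly the $U(B)$ such that, for every prime $p$, the class $[B]_p$ is one of $[A_1]_p,\dots,[A_n]_p$. For such $B$, the class $[B]$ lies in the subgroup generated by the $[A_i]$.*

*(iv) We have $\bigoplus_iU(A_i)\simeq\bigoplus_jU(B_j)$ if and only if $n=m$ and, for every prime $p$, there is a permutation $\sigma_p$ with $[B_i]_p=[A_{\sigma_p(i)}]_p$ for all $i$.*

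### Previous work

The case $n=m=1$ of (iv) is due to Tabuada [T1, Theorem 9.1].

The proof of Theorem A in [TV] begins with a model for the motives of all separable algebras, which builds on work of Merkurjev and Panin [MP]. It then passes to projective modules over a $\mathbb Z$-order and applies two results of Arnold [A, Theorem I and Corollary II]. These describe the indecomposable projective modules locally, and show that locally isomorphic projective modules are isomorphic. The proof also uses:

- the gluing of local lattices;
- the Krull–Schmidt property for the localized order;
- the main theorem of [TV2] on motives of Azumaya algebras;
- the case $n=m=1$.

Tabuada later showed that sums of numerical motives of central simple algebras with $\mathbb F_p$-coefficients form the category of finite-dimensional vector spaces graded by the $p$-primary part of $\mathrm{Br}(k)$ [T2, Proposition 6.11]. This explains the "only if" half of (iv). The remaining difficulty is to return from $\mathbb F_p$ to $\mathbb Z$. Later applications, such as [R] and the 2026 paper [T3], take the integral statements from [TV]. I know of no other proof of them.

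### What is new

The theorem is due to [TV]; the contribution here is the proof. The return from $\mathbb F_p$ to $\mathbb Z$ needs only one elementary fact:

> If no prime divides all the values of an integer-valued bilinear map, then $1$ is a value.

Applied to composition of morphisms, this gives a criterion for splitting off one summand $U(B)$ (Lemma 3). Theorem A follows from that criterion by induction. We use no orders, localization, gluing or Krull–Schmidt theorem, and no result of [TV], [TV2], [T1], [T2], [MP] or [A]. The complete proof is Section 3.

The separate ingredients have precedents. The formula in Lemma 1 is [TV, Proposition 2.25(i)], where it is deduced from the general model; we prove it directly. The functors $V_p$ below are a concrete form of Tabuada's graded vector spaces. Lemma 2 is the first step of the Smith normal form. The idea of studying direct summands one prime at a time is that of [AHR] and [A], whose theorems apply to much more general categories.

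Section 4 gives a direct proof of the other structure theorem of [TV], the model for all separable algebras. It is not needed for Theorem A.

## 2. What we assume

Algebras and modules are finite-dimensional, the ground field acts centrally on bimodules, and $\otimes$ means $\otimes_k$.

**The definition of motives** (see [TV, §§1, 5]). The category $\mathrm{NChow}(k)$ is additive and, by construction, idempotent complete. If $A$ and $B$ are separable, then $A^{\mathrm{op}}\otimes B$ is semisimple, and
$$\mathrm{Hom}(U(A),U(B))=K_0(A^{\mathrm{op}}\otimes B)$$
is the Grothendieck group of $A$-$B$-bimodules. Composition is $[Q]\circ[P]=[P\otimes_BQ]$, and the identity of $U(A)$ is $[A]$. Direct sums and tensor products are induced by products and tensor products of algebras.

**Wedderburn's theorem.** A central simple algebra $C$ has a unique simple module. Its dimension over the centre is $\deg(C)\,\mathrm{ind}(C)$, and every module is a direct sum of copies of it.

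**Brauer's theorem** [GS, Proposition 4.5.13]. Every $a\in\mathrm{Br}(k)$ has finite order, and this order has the same prime factors as $\mathrm{ind}(a)$.

Consequently $a=\sum_pa_p$ is a finite sum, each $a_p$ is an integer multiple of $a$, and
$$p\nmid\mathrm{ind}(a-b)\iff a_p=b_p.\tag{1}$$
Note also that $\mathrm{ind}(-a)=\mathrm{ind}(a)$.

## 3. Proof of Theorem A

### Morphisms are integer matrices

**Lemma 1.** *Let $A,B$ be central simple $k$-algebras with classes $a,b$. The map*
$$[P]\longmapsto\frac{\dim P}{\deg A\,\deg B}$$
*identifies $\mathrm{Hom}(U(A),U(B))$ with $\mathrm{ind}(b-a)\,\mathbb Z$. It turns composition into multiplication and identities into $1$.*

*Proof.* The first assertion is Wedderburn's theorem for $A^{\mathrm{op}}\otimes B$. For a right $B$-module $P$ and a left $B$-module $Q$ we have
$$\dim(P\otimes_BQ)=\frac{\dim P\,\dim Q}{(\deg B)^2}.$$
Indeed, this is clear when $P$ is free, and $P^{\oplus r}$ is free for some $r\ge1$. This proves multiplicativity. Finally, $\dim A=(\deg A)^2$. ∎

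If $a=b$, the integer $1$ is an isomorphism $U(A)\simeq U(B)$. We may therefore write $U(a)$ for $U(A)$.

A morphism $\bigoplus_jU(a_j)\to\bigoplus_iU(b_i)$ is now an integer matrix $(x_{ij})$ with $\mathrm{ind}(b_i-a_j)\mid x_{ij}$. Composition is matrix multiplication.

### Reduction modulo $p$

For a prime $p$ and $X=\bigoplus_{i=1}^nU(a_i)$, let $V_p(X)$ be the space $\mathbb F_p^n$, graded by giving the $i$-th basis vector the degree $(a_i)_p$. By (1), the reduction modulo $p$ of any morphism preserves degrees. So $V_p$ is an additive functor to graded vector spaces.

Let $\mathcal C\subset\mathrm{NChow}(k)$ be the full subcategory of direct summands of such objects $X$. The functor $V_p$ extends to $\mathcal C$ in the usual way: if $M$ is the image of an idempotent $e\in\mathrm{End}(X)$, then $V_p(M)$ is the image of $e\bmod p$.

Since $\mathbb Z^n=\mathrm{im}(e)\oplus\ker(e)$, the dimension of $V_p(M)$ equals the rank of the integer matrix $e$, for every $p$. Call this number the *rank* of $M$. It is additive, and it vanishes only for $M=0$.

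### Splitting off one summand

**Lemma 2.** *Let $E,F$ be abelian groups and let $\langle\ ,\ \rangle:E\times F\to\mathbb Z$ be bilinear. If no prime divides all its values, then $1$ is a value.*

*Proof.* Let $d=\langle u,v\rangle$ be the least positive value. The subgroup $\langle E,v\rangle$ of $\mathbb Z$ has least positive element $d$, so it equals $d\mathbb Z$. Likewise $\langle u',F\rangle=d\mathbb Z$ whenever $\langle u',v\rangle=d$.

Given $w\in E$, write $\langle w,v\rangle=cd$ and put $u'=w+(1-c)u$. Then $\langle u',v\rangle=d$, so
$$\langle w,F\rangle\subseteq\langle u',F\rangle+\langle u,F\rangle=d\mathbb Z.$$
Thus $d$ divides every value, and $d=1$. ∎

**Lemma 3.** *Let $M\in\mathcal C$ and $b\in\mathrm{Br}(k)$. Then $U(b)$ is a direct summand of $M$ if and only if, for every prime $p$, the space $V_p(M)$ is nonzero in degree $b_p$.*

*Proof.* For "only if", apply $V_p$.

For "if", let $M$ be the image of an idempotent $e=(e_{ij})$ on $X=\bigoplus_iU(a_i)$. Consider the bilinear map
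$$\mathrm{Hom}(X,U(b))\times\mathrm{Hom}(U(b),X)\longrightarrow\mathrm{End}(U(b))=\mathbb Z,\qquad(g,f)\longmapsto gef.$$
Put $d_i=\mathrm{ind}(a_i-b)$. Each product $d_ie_{ij}d_j$ is a value: take for $g$ the row whose only nonzero entry is $d_i$ in place $i$, and for $f$ the column whose only nonzero entry is $d_j$ in place $j$.

Let $p$ be a prime. By hypothesis, $e\bmod p$ is nonzero in degree $b_p$. So there are $i,j$ with $(a_i)_p=(a_j)_p=b_p$ and $p\nmid e_{ij}$. By (1), $p\nmid d_ie_{ij}d_j$.

Lemma 2 now gives $g,f$ with $gef=1$. Thus the identity of $U(b)$ factors through $M$. Since idempotents split in $\mathrm{NChow}(k)$, the motive $U(b)$ is a direct summand of $M$. ∎

### Conclusion

Put $a_i=[A_i]$ and $b_j=[B_j]$.

**(i)** We show by induction on the rank that every direct summand $M$ of a sum $\bigoplus_iU(a_i)$ is itself isomorphic to a sum of motives $U(b)$. We may assume $M\ne0$.

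For each $p$, choose a degree $\beta_p$ in which $V_p(M)$ is nonzero. It is one of the $(a_i)_p$, so $\beta_p=0$ for all but finitely many $p$. Put $b=\sum_p\beta_p$. Lemma 3 gives $M\simeq U(b)\oplus M'$, where $M'\in\mathcal C$ has smaller rank. The induction hypothesis applies to $M'$.

**(ii)** The motive $U(b)$ has rank $1$, so it is indecomposable. A sum of two or more such motives is decomposable.

**(iii)** By (i) and (ii), every indecomposable summand is isomorphic to some $U(b)$. Lemma 3 with $M=\bigoplus_iU(a_i)$ is exactly the stated criterion. When it holds, each $b_p$ is an integer multiple of some $a_i$. Hence $b=\sum_pb_p$ lies in the subgroup generated by the $a_i$.

**(iv)** Put $X=\bigoplus_{i=1}^nU(a_i)$ and $Y=\bigoplus_{j=1}^mU(b_j)$. The stated condition says precisely that $V_p(X)\simeq V_p(Y)$ as graded spaces for every $p$. It is therefore necessary.

Conversely, assume that it holds, and induct on $n=m$. The case $n=0$ is trivial. Write $Y=U(b_1)\oplus Y'$. Lemma 3 gives $X\simeq U(b_1)\oplus X'$, and by (i) we may take $X'$ to be a sum of $n-1$ motives of central simple algebras. Comparing dimensions in each degree gives $V_p(X')\simeq V_p(Y')$ for every $p$. By induction $X'\simeq Y'$, and so $X\simeq Y$. ∎

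## 4. The model for all separable algebras

Let $K$ be a separable closure of $k$ and let $G=\mathrm{Gal}(K/k)$. For a finite continuous $G$-set $S$, put $k_S=\mathrm{Hom}_G(S,K)$. The separable $k$-algebras are exactly the Azumaya algebras over the rings $k_S$; one recovers $S$ as the set of $k$-algebra maps from the centre to $K$. Let $\mathrm{Sep}(k)\subset\mathrm{NChow}(k)$ be the full subcategory of their motives.

If $A$ and $B$ have centres $k_S$ and $k_T$, then $A^{\mathrm{op}}\otimes B$ has centre $k_{S\times T}$. Its simple factors $C_O$ are therefore indexed by the $G$-orbits $O\subset S\times T$. Put $\iota(s,t)=\mathrm{ind}(C_O)$ for $(s,t)\in O$. Following [TV], consider these data.

- **$\mathrm{Cov}'(G)$.** The objects are pairs $(S,A)$ with $A$ Azumaya over $k_S$. The morphisms $(S,A)\to(T,B)$ are the $G$-invariant functions $\alpha:S\times T\to\mathbb Z$ with $\iota(s,t)\mid\alpha(s,t)$. Composition is
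$$(\alpha*\beta)(s,u)=\sum_t\alpha(s,t)\beta(t,u),$$
and identities are Kronecker deltas. The sum and tensor product are $(S\sqcup T,A\times B)$ and $(S\times T,A\otimes B)$.

- **$\mathrm{Hecke}'(G)$.** The objects are formal finite direct sums of pairs $(H,A)$, with $H\subset G$ an open subgroup and $A$ central simple over $K^H=k_{G/H}$. The morphisms $(H,A)\to(L,B)$ are the functions $\varphi:H\backslash G/L\to\mathbb Z$ with $\iota(H,gL)\mid\varphi(g)$. Composition is
$$(\varphi\star\psi)(g)=\sum_{hL\in G/L}\varphi(h)\psi(h^{-1}g),$$
and the identity of $(H,A)$ is the characteristic function of $H$.

**Theorem B** ([TV, Theorem 2.12]). *These data define additive categories, and $\mathrm{Cov}'(G)$ is symmetric monoidal. The categories $\mathrm{Sep}(k)$, $\mathrm{Cov}'(G)$ and $\mathrm{Hecke}'(G)$ are equivalent.*

The proof in [TV] relies on the previously known commutative case. We write down the equivalence directly.

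*Proof.* We have $A\otimes K=\prod_{s\in S}A_s$, with each $A_s$ central simple over $K$, and similarly for $B$. An $A$-$B$-bimodule $P$ accordingly decomposes as $P\otimes K=\bigoplus_{s,t}P_{s,t}$, where $P_{s,t}$ is an $A_s$-$B_t$-bimodule. Define
$$\alpha_P(s,t)=\frac{\dim_KP_{s,t}}{\deg A_s\,\deg B_t}.$$
This is additive in $P$.

*Morphism groups.* Let $I$ be the simple module of $C_O$, and let $l$ be the centre of $C_O$. If $(s,t)\notin O$, then $I_{s,t}=0$. A point $(s,t)\in O$ is an embedding $l\to K$. Extension of scalars along it turns $C_O$ into $A_s^{\mathrm{op}}\otimes_KB_t$ and $I$ into $I_{s,t}$. By Wedderburn's theorem,
$$\dim_KI_{s,t}=\dim_lI=\deg A_s\,\deg B_t\,\mathrm{ind}(C_O).$$
Thus $\alpha_I$ is $\mathrm{ind}(C_O)$ times the characteristic function of $O$. So $[P]\mapsto\alpha_P$ carries a basis of $K_0(A^{\mathrm{op}}\otimes B)$ to a basis of the group of morphisms $(S,A)\to(T,B)$, and is an isomorphism.

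*Composition.* For a bimodule $Q$ composable with $P$, we have
$$(P\otimes_BQ)_{s,u}=\bigoplus_tP_{s,t}\otimes_{B_t}Q_{t,u}.$$
Lemma 1 over $K$ gives $\alpha_{P\otimes_BQ}=\alpha_P*\alpha_Q$. Also, $\alpha_A$ is the Kronecker delta. Hence $\mathrm{Cov}'(G)$ is a category, and $(S,A)\mapsto U(A)$ is an equivalence with $\mathrm{Sep}(k)$. In particular, $\mathrm{Cov}'(G)$ is additive with the stated sums.

*Tensor products.* Dimensions and degrees multiply, so
$$\alpha_{P\otimes P'}\big((s,s'),(t,t')\big)=\alpha_P(s,t)\,\alpha_{P'}(s',t').$$
The associativity, unit and symmetry constraints of $\mathrm{Sep}(k)$ come from algebra isomorphisms. They become the permutation matrices of the corresponding bijections of $G$-sets. This gives the symmetric monoidal structure on $\mathrm{Cov}'(G)$.

*Double cosets.* The map $HgL\mapsto G\cdot(H,gL)$ is a bijection from $H\backslash G/L$ to the set of orbits in $G/H\times G/L$. The rule $\varphi(g)=\alpha(H,gL)$ therefore identifies the two kinds of morphisms. By $G$-invariance it turns $*$ into $\star$, and it preserves identities. So the pairs $(H,A)$ form the full subcategory of $\mathrm{Cov}'(G)$ on the objects $(G/H,A)$. Decomposing $S$ into orbits shows that every $(S,A)$ is a direct sum of such objects. Hence $\mathrm{Hecke}'(G)$ is an additive category equivalent to $\mathrm{Cov}'(G)$. ∎

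## 5. Two by-products

Lemma 2 has no finiteness hypothesis, so the splitting criterion extends to arbitrary motives.

**Proposition 4.** *Let $M$ be any object of $\mathrm{NChow}(k)$ and let $b\in\mathrm{Br}(k)$. Then $U(b)$ is a direct summand of $M$ if and only if, for every prime $p$, some composite $U(b_p)\to M\to U(b_p)$ is an integer prime to $p$.*

*Proof.* The integer $r=\mathrm{ind}(b-b_p)$ is prime to $p$ by (1). It defines morphisms in both directions between $U(b)$ and $U(b_p)$, and composing with them on both sides multiplies an endomorphism by $r^2$. So the condition says that no prime divides all composites $U(b)\to M\to U(b)$. By Lemma 2, this holds exactly when one of these composites is the identity. ∎

The motivic relations of [TV, Proposition 3.5] also become explicit. Let $a,b,c\in\mathrm{Br}(k)$, and suppose that $r=\mathrm{ind}(a)$ and $s=\mathrm{ind}(b)$ are coprime. Choose integers $x,y$ with $xr^2+ys^2=1$. The matrices
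$$\begin{pmatrix}r&-ys\\ s&xr\end{pmatrix}\qquad\text{and}\qquad\begin{pmatrix}xr&ys\\ -s&r\end{pmatrix}$$
are mutually inverse and satisfy the divisibility conditions of Lemma 1. They give an isomorphism
$$U(c)\oplus U(a+b+c)\simeq U(a+c)\oplus U(b+c)$$
and its inverse.

## References

Where an arXiv identifier is given, statement numbers refer to the arXiv version.

[A] D. M. Arnold, *A finite global Azumaya theorem in additive categories*, Proc. Amer. Math. Soc. 91 (1984), 25–30.

[AHR] D. Arnold, R. Hunter and F. Richman, *Global Azumaya theorems in additive categories*, J. Pure Appl. Algebra 16 (1980), 223–242.

[GS] P. Gille and T. Szamuely, *Central Simple Algebras and Galois Cohomology*, Cambridge Studies in Advanced Mathematics 101, Cambridge University Press, 2006.

[MP] A. Merkurjev and I. Panin, *K-theory of algebraic tori and toric varieties*, K-Theory 12 (1997), 101–143.

[R] T. Raedschelders, *Non-split Brauer–Severi varieties do not admit full exceptional collections*, arXiv:1605.09216.

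[T1] G. Tabuada, *Additive invariants of toric and twisted projective homogeneous varieties via noncommutative motives*, J. Algebra 417 (2014), 15–38; arXiv:1310.4063.

[T2] G. Tabuada, *A note on secondary K-theory*, Algebra & Number Theory 10 (2016), no. 4; arXiv:1506.00916.

[T3] G. Tabuada, *Independence of the Grothendieck classes of twisted symplectic flag varieties*, arXiv:2608.28181.

[TV] G. Tabuada and M. Van den Bergh, *Noncommutative motives of separable algebras*, Adv. Math. 303 (2016); arXiv:1411.7970.

[TV2] G. Tabuada and M. Van den Bergh, *Noncommutative motives of Azumaya algebras*, J. Inst. Math. Jussieu 14 (2015); arXiv:1307.7946.
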